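\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}[1][]{\mathrel{\mathop{\vcenter{\hbox{\oalign{\noalign{\kern-.3ex}
\hfil$\vert$\hfil\cr\noalign{\kern-.7ex}$\smile$\cr\noalign{\kern-.3ex}}}}}\displaylimits_{#1}}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title{Strong rosy fields are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
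It is shown that an infinite field interpretable in a strong rosy theory has only finitely many extensions of each degree. The reason is that in such a field $K$ every definable map from $K^n$ to itself with finite fibres takes a generic value. As a consequence, the absolute Galois groups of infinite fields with a strong simple theory are exactly the small projective profinite groups.

Finally, it is shown that a strongly stable field of characteristic zero has no definable endomorphism other than the identity.
\end{abstract}

\maketitle

\section{Introduction}

A field is \emph{bounded} if it has finitely many extensions of each degree. Boundedness is the basic algebraic consequence of having a well-behaved rank. Pillay and Poizat \cite{PP} established it for supersimple fields, and Pillay, Scanlon and Wagner \cite{PSW} added that their absolute Galois groups are projective. For stable fields, boundedness is equivalent to being finite or separably closed. The aim of this paper is to prove these results with no ordinal rank at all, assuming instead that the theory is \emph{strong}, that is, has no inp-pattern of infinite depth. For simple theories this means that all types have finite weight \cite{Adl07}.

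The question goes back to Shelah's conjecture that infinite strongly stable fields are algebraically closed. Halevi and Palac\'in \cite{HP} confirmed it in finite dp-rank, by showing that the field has finite U-rank. The conjecture was proved in full by Johnson and Ye \cite{JY}. Beyond stability, it was conjectured that all simple fields, and even all rosy fields, are bounded; see \cite{PW,Kru,KMW}. This is true for large fields, by Pillay and Walsberg \cite{PW} in the simple case and by Kaplan, Matthews and Walsberg \cite{KMW} in the rosy case. In general, however, Conant, Freitag, Terry, Tran, Walsberg and Ye \cite{CFTTWY} have constructed an unbounded stable field, using the recently announced proof of the geometric Lang conjecture. Our main result is that there is no such example among strong theories. Recall that stable, simple and o-minimal theories are all rosy.

\begin{theorem}\label{T:Main}
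Let $K$ be an infinite field interpretable in a strong rosy theory $T$. Then the following hold:
\begin{enumerate}
\item If $f:K^n\to K^n$ is an $A$-definable map with finite fibres, then the image of $f$ contains an element generic over $A$.
\item $K$ is perfect and bounded.
\item If $T$ is simple, then every finite extension of $K$ has trivial Brauer group, and the absolute Galois group of $K$ is projective.
\end{enumerate}
\end{theorem}

The field may carry any additional structure, and it is not assumed to be large. Supersimple theories are strong, so the theorem contains the results of \cite{PP} and \cite{PSW} quoted above. Its stable case is the theorem of Johnson and Ye. It also gives a complete list of Galois groups: those of infinite strong simple fields are exactly the small projective groups (Corollary \ref{C:Galois}). Neither strongness nor rosiness can be omitted (Remark \ref{R:Sharp}).

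The theorem does not classify these fields. In particular, we do not prove that they are pseudo-algebraically closed when $T$ is simple, which is conjectured already for supersimple $T$. We obtain the Galois-theoretic part of that conjecture, in the wider setting.

In a stable field it is enough to control Kummer and Artin--Schreier extensions, because the additive and multiplicative groups are connected. For simple fields this is no longer so, and extensions with arbitrary Galois groups must be treated. This is the role of $(1)$. With an ordinal rank, $(1)$ is immediate from the Lascar inequalities. Without one, it is false for groups: by \cite{HP} the group $(\mathbb Z_{(2)})^{(\omega)}$ is dp-minimal, although doubling is injective with image of infinite index.

Our substitute for the rank is Proposition \ref{P:Key}, which holds in every strong theory. It implies that a translate of the image of $f$ meets a given linear combination $\lambda_1X+\dots+\lambda_kX$ of copies of an infinite set $X$ in a point with algebraically independent coordinates. Taking $X$ of rank one and the $\lambda_j$ generic, we find $k$ independent generic translates of the image with a common point. The idea of iterating a definable map to build an inp-pattern comes from the proof that strong fields are perfect \cite{CKS}, and it is central in \cite{JY}. Generic linear combinations are used in a related way in Johnson's work on dp-finite fields \cite{Joh}. What is added here is the version in many variables, which needs a Ramsey argument, and its combination with types of rank one.

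Section \ref{s:prelim} collects the facts on independence and generic types. Section \ref{s:key} contains the result on strong theories, and Section \ref{s:generic} the proof of $(1)$. In Section \ref{s:galois} we deduce $(2)$ and $(3)$. In Section \ref{s:last} we turn to fields with additional structure, and extend Hrushovski's theorem on automorphisms of superstable fields \cite{Hru89} to strongly stable fields.

\section{Preliminaries on strong and rosy theories}\label{s:prelim}

We work in a monster model of $T^{\rm eq}$, where $T$ is a complete theory. Thus $\acl$ and $\dcl$ include imaginaries, and we write definable for interpretable. Parameter sets are small. Naming parameters preserves all the properties of $T$ that we consider, so the field $K$ is always taken to be $\emptyset$-definable.

\subsection{Strong theories}

\begin{definition}
An \emph{inp-pattern of depth $\omega$} in a finite tuple of variables $z$ consists of formulas $\varphi_i(z;y_i)$, integers $k_i$ and tuples $b_{i,t}$, for $i,t<\omega$, such that each row $\{\varphi_i(z;b_{i,t})\}_{t<\omega}$ is $k_i$-inconsistent and each path $\{\varphi_i(z;b_{i,\eta(i)})\}_{i<\omega}$, with $\eta:\omega\to\omega$, is consistent. The theory is \emph{strong} if there is no such pattern, and \emph{strongly stable} if it is also stable.
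\end{definition}

By \cite{Che} it makes no difference to require $z$ to be a single real variable.

\subsection{Independence}
Until the end of Section \ref{s:generic}, the symbol $\ind$ denotes thorn-independence. We use only the following properties, for which see \cite{Ons,Adl09}.

\begin{fact}\label{F:Ind}
In a rosy theory, $\ind$ is invariant and symmetric, and has finite character and the extension property. Moreover:
\begin{enumerate}
\item $a\ind[A]BC$ if and only if $a\ind[A]B$ and $a\ind[AB]C$.
\item $a\ind[A]a$ if and only if $a\in\acl(A)$.
\item There is a regular cardinal $\kappa$ such that for every finite tuple $a$ and every increasing chain of sets $(B_i)_{i<\kappa}$ there is some $i<\kappa$ with $a\ind[B_i]B_{i+1}$.
\end{enumerate}
\end{fact}

Item $(3)$ is local character. It provides types of rank one.

\begin{lemma}\label{L:RankOne}
Suppose that $T$ is rosy and $X$ is an infinite $A$-definable set. Then there are $B\supseteq A$ and a non-algebraic type $p\in S(B)$ concentrated on $X$ such that, for every $x\models p$ and every set $C$,
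\[
x\notin\acl(BC)\quad\Longrightarrow\quad x\ind[B]C .
\]
\end{lemma}
\begin{proof}
Otherwise every non-algebraic type on $X$ has a non-algebraic thorn-forking extension. The union of a chain of non-algebraic types is non-algebraic, so we can build a thorn-forking chain of length $\kappa$. This contradicts Fact \ref{F:Ind}(3).
\end{proof}

\subsection{Generic elements}
Let $G$ be an $\emptyset$-definable abelian group in a rosy theory. An element $a\in G$ is \emph{generic over $A$} if $a+b\ind[\emptyset]Ab$ for every $b\in G$ with $b\ind[A]a$. The next fact is in \cite[Section 1]{EKP}, which follows the simple case \cite{Pil}. Its last item comes from the characterisation of generic types as those of maximal stratified local ranks.

\begin{fact}\label{F:Generic}
Let $A\subseteq B$.
\begin{enumerate}
\item There are elements of $G$ generic over $A$.
\item $a$ is generic over $B$ if and only if $a$ is generic over $A$ and $a\ind[A]B$.
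\item If $a$ is generic over $A$ and $b\in G\cap\dcl(A)$, then $-a$ and $a+b$ are generic over $A$.
\item The set of elements generic over $A$ is type-definable over $A$.
\end{enumerate}
\end{fact}

An element generic over $A$ is independent from $A$ over $\emptyset$. If $G$ is infinite, it is not algebraic over $A$. We also need two formal consequences, which we prove for completeness.

\begin{lemma}\label{L:Generic}
Let $G$ and $H$ be $\emptyset$-definable abelian groups.
\begin{enumerate}
\item An $A$-definable automorphism $\tau$ of $G$ preserves genericity over $A$.
\item $(a,b)\in G\times H$ is generic over $A$ if and only if $a$ is generic over $A$ and $b$ is generic over $Aa$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(1)$, let $a$ be generic over $A$ and let $g$ be generic over $Aa$. Since $\tau^{-1}(g)\ind[A]a$, we have $a+\tau^{-1}(g)\ind[A]g$, and hence $\tau(a)+g\ind[A]g$. So $g$ is generic over $A\cup\{\tau(a)+g\}$. Therefore $\tau(a)=(\tau(a)+g)-g$ is generic over $A$.

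For $(2)$, suppose first that $a$ is generic over $A$ and $b$ is generic over $Aa$, and let $(u,v)\ind[A](a,b)$. Then $a+u$ is generic over $Auv$ and $b+v$ is generic over $Aauv$. By transitivity $(a+u,b+v)\ind[\emptyset]Auv$, as required.

Conversely, let $(a,b)$ be generic over $A$. Take $a'$ generic over $Aab$ and $b'$ generic over $Aaba'$. Then $(u,v)=(a-a',b-b')$ is independent from $a'b'$ over $A$. Hence $a'$ is generic over $Auv$ and $b'$ is generic over $Aa'uv$. It follows that $a=a'+u$ is generic over $A$ and $b=b'+v$ is generic over $Aa$.
\end{proof}

Genericity in $K^n$ always refers to the additive group. By $(2)$, the coordinates of a generic element of $K^n$ are algebraically independent over the prime field.

\section{Maps with finite fibres in strong theories}\label{s:key}

Rosiness plays no role in this section. For a tuple $\bar x=(x_1,\dots,x_N)$ we write $x_{<j}$ for $(x_1,\dots,x_{j-1})$.

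\begin{proposition}\label{P:Key}
Suppose that $T$ is strong. Let $Z\neq\emptyset$, $X$ and $F:Z\times X^N\to Z$ be $C$-definable, and assume that $F(\,\cdot\,,\bar x)$ has finite fibres for every $\bar x\in X^N$. Let $P\subseteq X$ be an infinite set, type-definable over $C$. Then there are $a\in Z$ and $\bar x\in P^N$ such that, setting $z=F(a,\bar x)$,
\[
x_j\notin\acl(C,z,x_{<j})\qquad\text{for all } j\le N .
\]
\end{proposition}
\begin{proof}
Assume not, and add $C$ to the language. By compactness, there is a bound $d$ on the size of the fibres of all the maps $F(\,\cdot\,,\bar x)$. Again by compactness, there are an integer $m$ and formulas $\theta_j(z,x_{<j},x_j)$, for $j\le N$, such that:
\begin{itemize}
\item for any values of $z$ and $x_{<j}$, the formula $\theta_j$ has at most $m$ solutions in $x_j$;
\item for all $a\in Z$ and $\bar x\in P^N$, some $\theta_j(F(a,\bar x),x_{<j},x_j)$ holds.
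\end{itemize}

Let $\pi=(j,\bar c)$ range over $\{1,\dots,N\}\times X^N$, which we regard as a definable set. Define a relation $R(z;x,a;\pi)$, for $x\in X$ and $a\in Z$, by
\[
z=F(a,c_1,\dots,c_{j-1},x,c_{j+1},\dots,c_N)\ \wedge\ \theta_j(z,c_{<j},x).
\]
Given $z$ and $\pi$, there are at most $m$ possible values of $x$, and then at most $d$ of $a$. So at most $D=md$ pairs $(x,a)$ satisfy $R(z;x,a;\pi)$.

\begin{claim}
For all $r,w\geq1$ there are $\pi_1,\dots,\pi_r$ and subsets $S_1,\dots,S_r$ of $P$ of size $w$ with the following property. For every $(s_1,\dots,s_r)\in S_1\times\dots\times S_r$ there are $z_0,\dots,z_r\in Z$ such that $R(z_{i-1};s_i,z_i;\pi_i)$ holds for all $1\le i\le r$.
\end{claim}
\begin{proof}[Proof of the Claim]
Fix $a_*\in Z$. Given $(\bar x^1,\dots,\bar x^r)\in(P^N)^r$, put $z_r=a_*$ and define downwards $z_{i-1}=F(z_i,\bar x^i)$. Let $j_i$ be the least $j$ such that $\theta_j(z_{i-1},x^i_{<j},x^i_j)$ holds. The tuple $(j_1,\dots,j_r)$ is a colouring of $P^{rN}$ with finitely many colours.

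As $P$ is infinite, the product Ramsey theorem \cite{GRS} gives subsets $S^i_j$ of $P$ of size $w$, for $i\le r$ and $j\le N$, such that the colouring is constant on $\prod_{i,j}S^i_j$. Let $(j_1,\dots,j_r)$ be its value. Choose any $\bar c^i\in\prod_jS^i_j$, and set $\pi_i=(j_i,\bar c^i)$ and $S_i=S^i_{j_i}$. Given $s_i\in S_i$, let $\bar x^i$ be obtained from $\bar c^i$ by replacing its $j_i$th entry with $s_i$. The elements $z_0,\dots,z_r$ attached to $(\bar x^1,\dots,\bar x^r)$ are as required.
\end{proof}

For $i\ge1$, let $\varphi_i(z_0;y,\pi_1,\dots,\pi_i)$ be the formula
\[
\exists z_1\dots z_i\ \exists x_1\dots x_i\ \Big(x_i=y\ \wedge\ \bigwedge_{l=1}^iR(z_{l-1};x_l,z_l;\pi_l)\Big).
\]
For fixed $z_0,\pi_1,\dots,\pi_i$ it has at most $D^i$ solutions in $y$. By the Claim and compactness, there are a sequence $(\pi_i)_{i\ge1}$ and, for each $i$, distinct elements $(s_{i,t})_{t<\omega}$ such that every path
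\[
\{\varphi_i(z_0;s_{i,\eta(i)},\pi_1,\dots,\pi_i)\}_{i\ge1}
\]
is consistent. The $i$th row is $(D^i+1)$-inconsistent. This is an inp-pattern of depth $\omega$, a contradiction.
\end{proof}

The case $N=1$ already yields the following result of \cite{CKS}.

\begin{corollary}\label{C:Perfect}
A field definable in a strong theory is perfect.
\end{corollary}
\begin{proof}
Suppose that $K$ has characteristic $p>0$ and $t\in K$ is not a $p$th power. Then $K$ is infinite and $F(a,x)=a^p+tx^p$ is injective on $K\times K$. So $x\in\dcl(t,F(a,x))$ for all $a$ and $x$, contradicting Proposition \ref{P:Key}.
\end{proof}

\section{Images are generic}\label{s:generic}

In this section $T$ is strong and rosy, and $K$ is an infinite field. We fix an $A$-definable map $f:K^n\to K^n$ with finite fibres and write $Y$ for its image. We also fix $B\supseteq A$ and a type $p\in S(B)$ concentrated on $K$, as given by Lemma \ref{L:RankOne}.

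\begin{proposition}\label{P:Translates}
For every $k\ge1$ there are $z\in K^n$ and $(g_1,\dots,g_k)\in(K^n)^k$ generic over $B$ such that $z-g_i\in Y$ for all $i\le k$.
\end{proposition}
\begin{proof}
Let $\lambda=(\lambda_1,\dots,\lambda_k)\in(K^n)^k$ be generic over $B$. We apply Proposition \ref{P:Key} over $C=B\lambda$, with $P$ the set of realizations of $p$, to the map
\[
F:K^n\times K^k\to K^n,\qquad F(a,\bar x)=f(a)+\sum_{j=1}^kx_j\lambda_j .
\]
We obtain $z\in K^n$ and realizations $x_1,\dots,x_k$ of $p$ such that
\[
z-\sum_jx_j\lambda_j\in Y\qquad\text{and}\qquad x_j\notin\acl(B\lambda z,x_{<j})\ \text{ for all } j .
\]

Next, we build a $k\times k$ matrix $D=(x^i_j)$ with two properties:
\begin{enumerate}[(a)]
\item each row realizes $\tp(\bar x/B\lambda z)$;
\item each entry is not algebraic over $B\lambda z$ together with the entries that precede it in the lexicographic order.
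\end{enumerate}
The entries can be chosen one at a time. Indeed, at each step the type to be realized is a conjugate of the non-algebraic type $\tp(x_j/B\lambda z,x_{<j})$, so it has realizations outside any small set.

Every entry realizes $p$. By (b) and the choice of $p$, it is independent over $B$ from $\lambda$ together with the preceding entries. Transitivity gives $D\ind[B]\lambda$, so $\lambda$ is generic over $BD$. By (b) the entries of $D$ are also algebraically independent over the prime field, so $D$ is invertible. Hence
\[
(\lambda_1,\dots,\lambda_k)\longmapsto(g_1,\dots,g_k),\qquad g_i=\sum_jx^i_j\lambda_j,
\]
is a $BD$-definable automorphism of $(K^n)^k$. By Lemma \ref{L:Generic}(1), the tuple $(g_1,\dots,g_k)$ is generic over $BD$, and thus over $B$. Finally, $z-g_i\in Y$ for every $i$ by (a), because $Y$ is $B$-definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}(1)]
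Let $\kappa$ be as in Fact \ref{F:Ind}(3). Consider the following conditions on $z$ and $(g_i)_{i<\kappa}$:
\begin{itemize}
\item $z-g_i\in Y$ for all $i<\kappa$;
\item $(g_{i_1},\dots,g_{i_k})$ is generic over $B$ for all $k$ and all $i_1<\dots<i_k$.
\end{itemize}
By Fact \ref{F:Generic}(4) they form a partial type over $B$. It is consistent by Proposition \ref{P:Translates}, since subtuples of generic tuples are generic by Lemma \ref{L:Generic}(2). Take a realization and put $B_i=B\cup\{g_j:j<i\}$.

By Lemma \ref{L:Generic}(2) and finite character, each $g_i$ is generic over $B_i$. By Fact \ref{F:Ind}(3), there is some $i$ with $z\ind[B_i]g_i$. Then $g_i$ is generic over $B_iz$, and hence so is $z-g_i$. This element lies in $Y$ and is generic over $A$.
\end{proof}

\section{The absolute Galois group}\label{s:galois}

\subsection{Boundedness}
We now follow Pillay and Poizat \cite{PP} in using characteristic polynomials, with Theorem \ref{T:Main}(1) in place of their rank computation.

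\begin{proof}[Proof of Theorem \ref{T:Main}(2)]
The field $K$ is perfect by Corollary \ref{C:Perfect}. Identify monic polynomials of degree $n$ with elements of $K^n$. Call two irreducible ones $Q$ and $Q'$ equivalent if $K[t]/(Q)$ and $K[t]/(Q')$ are isomorphic over $K$. This is an $\emptyset$-definable equivalence relation, and we must show that it has finitely many classes.

If not, by saturation some $Q$ has class $e\notin\acl(\emptyset)$. Identify the field $E=K[t]/(Q)$ with $K^n$ using the basis $1,t,\dots,t^{n-1}$. Let $f:K^n\to K^n$ send $\alpha\in E$ to its characteristic polynomial over $K$. This map is $Q$-definable. Its fibres have size at most $n$, since $\alpha$ is a root of $f(\alpha)$ in the field $E$.

By Theorem \ref{T:Main}(1), there is $\alpha\in E$ such that $Q'=f(\alpha)$ is generic over $Q$. The coefficients of $Q'$ are algebraically independent over the prime field, so its discriminant is non-zero. As $Q'$ is a power of the minimal polynomial of $\alpha$, it equals that polynomial. Therefore $E=K(\alpha)$, and $Q'$ is equivalent to $Q$. We get $e\in\dcl(Q)\cap\dcl(Q')$, while $Q'$ is independent from $Q$ over $\emptyset$. Hence $e\in\acl(\emptyset)$, a contradiction.
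\end{proof}

Boundedness is preserved under elementary equivalence, so it holds in every model of $T$.

\begin{remark}\label{R:Sharp}
The stable field of \cite{CFTTWY} is rosy and unbounded, so strongness is needed. For rosiness, let $\Gamma$ be a subgroup of $\mathbb R$ isomorphic to $(\mathbb Z_{(2)})^{(\omega)}$. The Hahn field $\mathbb C((t^\Gamma))$ is strongly dependent \cite{HH}, and hence strong. It has infinitely many quadratic extensions, as $\Gamma/2\Gamma$ is infinite.
\end{remark}

\subsection{Simple theories}
From now on $T$ is simple, and independence and genericity refer to forking. Simple theories are rosy \cite{Ons}, so Theorem \ref{T:Main}(2) applies when $T$ is strong. Once boundedness is known, the argument of \cite{PSW} needs no rank, as we now check.

For a definable group $G$ and a small model $M$ containing its parameters, let $G^{00}_M$ be the smallest subgroup of bounded index which is type-definable over $M$. It contains elements generic in $G$ over $M$.

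\begin{fact}[{\cite[Proposition 2.2]{PSW}}]\label{F:PSW}
If $p,q,r$ are generic types of $G^{00}_M$ over $M$, then there are $x\models p$ and $y\models q$ such that $xy\models r$.
\end{fact}

\begin{lemma}\label{L:Cosets}
Let $K$ be an infinite field definable in a simple theory, and let $H$ be a definable subgroup of $K^\times$ of finite index. Then $K^\times\subseteq aH+bH$ for all $a,b\in K^\times$.
\end{lemma}
\begin{proof}
Let $M$ be a small model over which $H$ is defined, so that $M$ meets every coset of $H$. Let $K^{00}_M$ be the additive component. Multiplication by a non-zero $m\in K(M)$ is an $M$-definable additive automorphism, so it preserves $K^{00}_M$ and genericity over $M$. If $g\in K^{00}_M$ is generic over $M$, the elements $mg$ meet every coset of $H$. Thus each coset of $H$ contains a generic type of $K^{00}_M$.

Given $c\in K^\times$, Fact \ref{F:PSW} now provides $x\in aH$, $y\in bH$ and $h\in H$ with $x+y=ch$. Dividing by $h$ gives $c\in aH+bH$.
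\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}(3)]
Every finite extension of $K$ is definable, and so is perfect and bounded. Suppose that one of them, say $K'$, has a Brauer class $\beta$ of prime order $\ell$. As $K'$ is perfect, $\ell$ is not the characteristic.

Let $E/K'$ be a finite Galois extension which splits $\beta$ and contains the $\ell$th roots of unity. Let $F$ be the fixed field of an $\ell$-Sylow subgroup of its Galois group. Since $[F:K']$ is prime to $\ell$, the class $\beta$ remains non-zero over $F$. Moreover, $F$ contains the $\ell$th roots of unity, and $E/F$ is a tower of cyclic extensions of degree $\ell$. So there is a step $L\subseteq L(\alpha)$ of this tower, with $\alpha^\ell=a\in L$, such that $\beta$ is non-zero over $L$ and zero over $L(\alpha)$. Hence
\[
\Br(L(\alpha)/L)\cong L^\times/N(L(\alpha)^\times)
\]
is non-trivial.

On the other hand, $L$ is bounded, so $H=(L^\times)^\ell$ has finite index in $L^\times$ by Kummer theory. Lemma \ref{L:Cosets} gives $L^\times\subseteq H+(-a)H$. Since $N(x-y\alpha)=x^\ell-ay^\ell$ for $x,y\in L$, the norm is surjective, a contradiction.

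Thus all finite extensions of $K$ have trivial Brauer group. It follows that the absolute Galois group of $K$ has cohomological dimension at most one, and so is projective \cite[II.3.1 and I.5.9]{Ser}.
\end{proof}

Recall that a profinite group is \emph{small} if it has finitely many open subgroups of each index.

\begin{corollary}\label{C:Galois}
A profinite group is the absolute Galois group of an infinite field with a strong simple theory if and only if it is small and projective.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{T:Main}. Conversely, by a theorem of Lubotzky and van den Dries, every projective group is the absolute Galois group of a pseudo-algebraically closed field of characteristic zero; see \cite[Chapter 23]{FJ}. If the group is small, this field is supersimple \cite{Hru02}, and hence strong \cite{Adl07}.
\end{proof}

We also recover the theorem of Johnson and Ye \cite{JY}, which will be used in the next section.

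\begin{corollary}\label{C:Stable}
An infinite field definable in a strongly stable theory is algebraically closed.
\end{corollary}
\begin{proof}
Otherwise, as the field is perfect, some finite extension $L$ has a Kummer or Artin--Schreier extension of prime degree $\ell$. Since $L$ is bounded, either $(L^\times)^\ell$ is a proper subgroup of $L^\times$ of finite index, or $\{x^\ell-x:x\in L\}$ is a proper subgroup of $(L,+)$ of finite index. But both groups of an infinite stable field are connected \cite[Theorem 5.10]{Poi}.
\end{proof}

\section{Fields with additional structure}\label{s:last}

Corollary \ref{C:Stable} determines the field but says nothing about further structure on it. Hrushovski \cite{Hru89} showed that a superstable field has no non-trivial definable automorphism with infinite fixed field. We close by removing the rank from this result as well. The last step of the proof is his. The point is to show that $x\mapsto\sigma(x)/x$ is surjective, which again requires iterating a map, now one with infinite fibres.

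\begin{theorem}\label{T:Aut}
Let $K$ be a field definable in a strongly stable theory, and let $\sigma$ be a definable field endomorphism of $K$ with infinite fixed field. Then $\sigma$ is the identity. In particular, in characteristic zero the identity is the only definable endomorphism of $K$.
\end{theorem}
\begin{proof}
We may assume that $\sigma$ is $\emptyset$-definable. Let $k$ be its fixed field and suppose that $k\ne K$. By Corollary \ref{C:Stable} the field $k$ is algebraically closed, so $K$ has infinite dimension over $k$. Recall that $K$ has a unique generic type, which is both additive and multiplicative \cite[Theorem 5.10]{Poi}.

Let $\delta$ be the endomorphism $x\mapsto\sigma(x)/x$ of $K^\times$, and let $W_r$ be the kernel of $\delta^r$. Thus $W_0=\{1\}$ and $W_1=k^\times$.

\begin{claim}
If $\lambda\in K$ is generic over a set $A$, and $w$ belongs to $k$ or to some $W_r$, then $\lambda$ is generic over $Aw$.
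\end{claim}
\begin{proof}[Proof of the Claim]
Suppose that this fails for some $w\in k$, so that the generic type is not foreign to $k$. By \cite[Theorem 3.1.1]{Wag}, there is a definable additive subgroup $N$ of infinite index such that $K/N$ is $k$-internal. The intersection of all the groups $\mu N$, for $\mu\in K^\times$, is a proper ideal and hence zero. By stability, so is a finite subintersection. Thus $K$ embeds definably in a power of $K/N$, and is itself $k$-internal. Consequently, there is a definable surjection $k^m\to K$ for some $m$.

As $K$ contains a $k$-subspace of dimension $m+1$, we obtain a definable surjection $(h_0,h_1):k^m\to k^m\times k$. The formulas $h_1(h_0^i(z))=c$, for $i<\omega$ and $c\in k$, form an inp-pattern of depth $\omega$. This contradiction settles the case $w\in k$.

For $w\in W_r$ we argue by induction on $r$, the case $r=0$ being trivial. By induction $\lambda$ is generic over $A\delta(w)$. Choose $w'$ with $\delta(w')=\delta(w)$ which is independent from $\lambda$ over $A\delta(w)$. Then $\lambda$ is generic over $Aw'$. Since $w/w'\in k$, it is also generic over $Aw$.
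\end{proof}

We show that $H=\delta(K^\times)$ is all of $K^\times$. If not, then $H$ contains no generic element, as $K^\times$ is connected. Fix a generic $\lambda$. For distinct $c,c'\in k$ and $w\in W_r$, the Claim shows that $\lambda$ is generic over $cc'w$. Hence so is
\[
w^{-1}\,\frac{\lambda+c}{\lambda+c'}=w^{-1}\Big(1+\frac{c-c'}{\lambda+c'}\Big),
\]
and this element is not in $H$. Therefore, for all $r$ and all $c,c'\in k$,
\begin{equation}\label{E:Transversal}
\frac{\lambda+c}{\lambda+c'}\in W_rH\quad\Longrightarrow\quad c=c'.
\end{equation}

For $i\ge1$, let $\varphi_i(z_0;y)$ say that there are $z_1,\dots,z_i\in K^\times$ and $c_1,\dots,c_i\in k$ with $c_i=y$ and
\[
z_{l-1}=(\lambda+c_l)\,\delta(z_l)\qquad\text{for }1\le l\le i .
\]
Any finite path $\{\varphi_i(z_0;c_i)\}_{i\le r}$, with $c_i\in k$, is consistent: put $z_r=1$ and compute downwards.

We check that $z_0$ determines $y$. Let $(z_l,c_l)_l$ and $(z'_l,c'_l)_l$ be two sequences of witnesses with $z_0=z_0'$. If $z_{l-1}/z'_{l-1}\in W_{l-1}$, then \eqref{E:Transversal} gives $c_l=c_l'$. It follows that $\delta(z_l/z_l')\in W_{l-1}$, that is, $z_l/z_l'\in W_l$. By induction, $c_l=c_l'$ for all $l$. So the rows $\{\varphi_i(z_0;c)\}_{c\in k}$ are $2$-inconsistent and form an inp-pattern of depth $\omega$. This contradiction shows that $\delta$ is surjective.

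Finally, let $\zeta\neq1$ be a root of unity, say $\zeta^n=1$, and choose $x\in K^\times$ with $\sigma(x)=\zeta x$. Then $x^n\in k$. Since $k$ is algebraically closed, $x\in k$, and so $\zeta=1$, a contradiction.
\end{proof}

\end{document}
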